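\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Patterns with Few Similar Copies in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Elekes and Erd\H os showed that every finite pattern in $\R^3$ has $n^{4/3-o(1)}$ similar copies in some set of $n$ points, by a construction that uses no rotations.
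This exponent is shown to be optimal: for every $\eps>0$, a pattern is given that has only $O(n^{4/3+\eps})$ similar copies, and only $O(n^{1+\eps})$ congruent copies, in any set of $n$ points.
For all $a\le d$, an $a$-dimensional pattern with $O(n^{2+\eps})$ similar copies in $\R^d$ is also given.
The exponent $2$ is optimal for planar patterns in every dimension, for full-dimensional patterns in $\R^4$ and $\R^8$, and for every $a$ when $d$ is large.
The proofs rest on a general method that turns dimension inequalities for algebraic families of copies into bounds for finite sets.
\end{abstract}
\maketitle

\section{Introduction}

Erd\H os and Purdy \cite{EP} asked how many triangles of one shape can be spanned by $n$ points of Euclidean space, and Elekes and Erd\H os \cite{EE} took up the same question for an arbitrary finite pattern.
The problem is surveyed by Brass \cite{Brass}, by Brass and Pach \cite{BP}, and by Brass, Moser, and Pach \cite[Section 6.1]{BMP}, who also explain its role in geometric pattern matching.

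Let $1\le a\le d$.
A \emph{similarity} is an affine map $g\colon\R^a\to\R^d$ that multiplies all distances by the same positive factor, and it is a \emph{congruence} if this factor is $1$.
A \emph{pattern} is a finite set $P\subset\R^a$ with at least two points.
We write $S^d_P(n)$ for the largest number of similar copies $g(P)$ contained in an $n$-subset of $\R^d$, and $C^d_P(n)$ for the largest number of congruent copies.

In the plane, all patterns have the same exponent: $S^2_P(n)=O(n^2)$ trivially, and $S^2_P(n)\ge n^{2-o(1)}$ by \cite{EE}.
Laczkovich and Ruzsa \cite{LR} characterized the patterns with $S^2_P(n)=\Theta(n^2)$.
\'Abrego, Fern\'andez-Merchant, Katz, and Kolesnikov \cite{AFKK} used order relations to bound the quadratic coefficient for equilateral triangles and for patterns in the line.

In space, a copy can turn about the line through two of its points, and even the exponent is in question.
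Using homothetic copies alone, Elekes and Erd\H os proved that $S^3_P(n)\ge n^{4/3-o(1)}$ for every $P\subset\R^3$.
The known upper bounds for a three-dimensional pattern come from counting the copies of one of its triangles, and they give
\begin{equation}\label{known}
n^{4/3-o(1)}\le S^3_P(n)=O(n^{15/7}),\qquad C^3_P(n)=O(n^{5/3+\eps}).
\end{equation}
The first upper bound is due to Sharir and Solomon \cite{SS}, improving \cite{AAPS}, and the second to Agarwal and Sharir \cite{AS}.
To our knowledge, no three-dimensional pattern was known to have $o(n^2)$ similar copies.

Our main result is that the lower bound in \eqref{known} cannot be improved.
Fix algebraically independent real numbers $s_1,s_2,\ldots$, and let
\[
B_m=\{c_0+c_1s_1+\cdots+c_ms_m : c_0,\ldots,c_m\in\{0,1,\ldots,m\}\}.
\]
\begin{theorem}\label{space}
For every $\eps>0$ there is an $m$ such that every pattern $P\subset\R^3$ containing the Cartesian cube $B_m^3$ has
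\[
S^3_P(n)=O(n^{4/3+\eps})\qquad\text{and}\qquad C^3_P(n)=O(n^{1+\eps}).
\]
\end{theorem}
Both exponents are optimal, since they are reached by homothetic copies and by translates.
So for these patterns, rotations gain at most a factor of about $n^\eps$.
The transcendental numbers matter: every pattern in $\Z^3$ has $S^3_P(n)=\Omega(n^{5/3})$ (Example \ref{quaternion}).

The known upper bounds grow with the dimension.
For triangles they are $O(n^{26/11+\eps})$ in $\R^4$ \cite{Do} and $O(n^{8/3})$ in $\R^5$ \cite{AAPS}, and $n$ points in $\R^6$ can span $\Theta(n^3)$ equilateral triangles.
For the patterns above, the exponent does not grow.
\begin{theorem}\label{alldim}
For all $1\le a\le d$ and $\eps>0$ there is an $m$ such that every pattern $P\subset\R^a$ containing $B_m^a$ has $S^d_P(n)=O(n^{2+\eps})$.
\end{theorem}
The exponent $2$ is optimal if $a\le2$, if $a\le4\le d$, if $a\le8\le d$, and whenever $d$ is large in terms of $a$: in these cases every $P\subset\R^a$ has $S^d_P(n)\ge n^{2-o(1)}$ (Section \ref{lower}).
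Our theorems determine the best exponent that is valid for all patterns.
They do not settle the problem for small patterns such as the equilateral triangle or the regular tetrahedron.

The method is developed in Sections \ref{cuts}--\ref{general}.
We regard $\C^d$ as a vector space over the algebraic numbers, so that the copies of a pattern in a finite set become points of an algebraic set of large dimension.
Theorem \ref{transfer} says that a dimension inequality for the subvarieties of this set implies the corresponding inequality for finite sets, provided that the pattern contains long arithmetic progressions.
The difficulty is that the dimension can be as large as $n$, so that B\'ezout's theorem cannot be applied directly.
In Section \ref{families} we study the subvarieties, and show that the transcendental numbers allow only linear families of similarities to contribute.
The two theorems are proved in Sections \ref{three} and \ref{any}.

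Several ingredients come from other subjects.
Comparing counting with dimension is in the spirit of Larsen and Pink \cite{LP}.
The profiles of Section \ref{order} are a many-point version of the successive minima of Ambro and Ito \cite{AI}, and we estimate them by counting leading monomials, as for Okounkov bodies \cite{LM}.
Differentiating a polynomial of high multiplicity to escape a subvariety is a standard device; see \cite{EKL}.

\section{Density and Cuts}\label{cuts}

Let $K\subset\C$ be the field of algebraic numbers.
Unless we say otherwise, vector spaces, dimensions, and polynomials are over $K$.
In particular, $\C^d$ has infinite dimension.
A \emph{variety} is an irreducible Zariski closed subset of a finite-dimensional space, and the dimension of any subset of such a space is that of its closure.
Logarithms are to base $2$, and a bar denotes complex conjugation.

We write $\ord_xF$ for the order of vanishing of a polynomial $F$ at $x$, and $\mult_xY$ for the multiplicity of a variety $Y$ at $x$, which is $0$ if $x\notin Y$.
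For $x\in Y$, the \emph{tangent cone} $\Cone_xY$ is the common zero set of the lowest-order Taylor terms at $x$ of the polynomials vanishing on $Y$.
It has pure dimension $\dim Y$.

Let $S$ be a finite multiset in a finite-dimensional space.
The \emph{density} of a variety $Y$ is
\[
\delta(Y)=\frac1{\deg Y}\sum_{x\in S}\mult_xY .
\]
The whole space has density $|S|$.
A polynomial $F$ \emph{cuts $Y$ at cost $t$} if it does not vanish identically on $Y$ and, for some integer $D\ge1$, it has degree at most $D$ and order at least $2^{-t}D$ at every point of $S\cap Y$.

\begin{lemma}\label{cut}
If $\delta(Y)>0$ and $Y$ can be cut at cost $t$, then there is a variety $Y'\subset Y$ with $\dim Y'=\dim Y-1$ and $\delta(Y')\ge2^{-t}\delta(Y)$.
\end{lemma}
\begin{proof}
Let $\sum m_iY_i$ be the divisor of $F$ on $Y$.
By B\'ezout's theorem and the standard lower bound for intersection multiplicities \cite[Sections 8.4 and 12.4]{Fulton},
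\[
\sum m_i\deg Y_i\le D\deg Y,\qquad \sum m_i\mult_xY_i\ge\ord_xF\cdot\mult_xY .
\]
Sum the second inequality over $x\in S$ and divide by the first.
\end{proof}

\begin{remark}\label{weighted}
We shall once need a weighted version.
Let $Y$ lie in a product of two spaces, and let $\Lambda$ be a positive integer.
Let $\deg_\Lambda Y$ be the degree of the closure of $Y$ in the product of the two projective spaces, with respect to $\mathcal O(\Lambda,1)$.
Then $\deg_\Lambda Y\ge\deg Y$, and $\deg_\Lambda(X\times K^l)=\binom{e+l}{e}\Lambda^e\deg X$ for a variety $X$ of dimension $e$.
Lemma \ref{cut} holds with the same proof for the density defined by $\deg_\Lambda$, if ``degree at most $D$'' is read as degree at most $\Lambda D$ in the first factor and at most $D$ in the second.
\end{remark}

\section{Order and Profiles}\label{order}

Let $A$ be a nonempty finite subset of a space $U$ of dimension $r\ge1$.
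Suppose we are given a total order $\preceq$ on $A$ and an integer $D\ge1$.
A homogeneous polynomial $f$ of degree $\mu$ is a \emph{leading form} at $y\in A$ if there is a polynomial $F$ of degree at most $D$ such that
\[
\ord_zF\ge\mu\ \text{ for all } z\succeq y,\qquad F(y+x)=f(x)+\text{terms of higher degree}.
\]
For $t\ge1$, let $\Gamma_t(y)$ be the set of all $c\in U$ such that the directional derivative $\partial_c^bf$ is zero for every leading form $f$ at $y$ and every integer $b\ge2^{-t}D$.
These sets are closed cones, they decrease with $t$, and by the binomial theorem
\begin{equation}\label{sum}
\Gamma_{t+1}(y)+\Gamma_{t+1}(y)\subseteq\Gamma_t(y).
\end{equation}
For a nonzero form $f$ of degree $\mu$, the largest $b$ with $\partial_c^bf\ne0$ is $\mu-\ord_cf$.
Thus $c\notin\Gamma_t(y)$ if and only if there are a leading form $f$ at $y$, of degree $\mu$, and a multi-index $\alpha$ with
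\begin{equation}\label{escape}
\partial^\alpha f(c)\ne0\qquad\text{and}\qquad\mu-|\alpha|\ge2^{-t}D.
\end{equation}
The \emph{profile} of $y$ is the nonincreasing sequence $e_y(t)=\dim\Gamma_t(y)$, for $t\ge1$.
We also put $e_y(0)=r$.

\begin{lemma}\label{profile}
For every $\kappa>0$, the order and $D$ can be chosen so that every $y\in A$ has
\[
\sum_{t\ge1}e_y(t)\le(1+\kappa)\log|A|+O_\kappa(r).
\]
\end{lemma}
\begin{proof}
Fix a large integer $t^*$, and let $D$ be large in terms of $r$ and $t^*$.
It suffices to find a suitable first point, since we can then remove it and repeat.
For $y\in A$, let $I_\mu(y)$ be the space of leading forms of degree $\mu$ that $y$ would have if it were first.
Filtering the polynomials of degree at most $D$ by their least order on $A$ gives $\binom{D+r}{r}\le\sum_y\sum_\mu\dim I_\mu(y)$.
So we can place first a point $y$ with
\[
\sum_\mu\dim I_\mu(y)\ge\frac{D^r}{r!\,|A|}.
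\]
Write $e=e_y$, and choose coordinates so that $\Gamma_t(y)$ projects onto the first $e(t)$ coordinates for each $t\le t^*$.
Order monomials lexicographically with $x_r>\cdots>x_1$.
The sum above is the number of monomials $x^\alpha$ that are greatest in some leading form $f$ at $y$.

For such a monomial, differentiate $f$ exactly $\alpha_i$ times in $x_i$ for each $i>e(t)$.
The result is a nonzero polynomial in $x_1,\ldots,x_{e(t)}$ alone, so it is nonzero somewhere on $\Gamma_t(y)$.
By \eqref{escape}, $\alpha_1+\cdots+\alpha_{e(t)}\le2^{-t}D$, and this also holds for $t=0$.

Put $n_t=e(t)-e(t+1)$ for $0\le t<t^*$, put $n_{t^*}=e(t^*)$, and let $\sigma=\sum tn_t=\sum_{t=1}^{t^*}e(t)$.
For large $D$, the number of possible $\alpha$ is at most
\[
\prod_t\binom{\lfloor2^{-t}D\rfloor+n_t}{n_t}\le\frac{2^{1-\sigma}D^r}{\prod_tn_t!}.
\]
With $\lambda=\kappa/(1+\kappa)$, the multinomial theorem now gives
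\[
2^{(1-\lambda)\sigma}\le2|A|\,\frac{r!}{\prod_t n_t!}\prod_t2^{-\lambda tn_t}\le2|A|\,(1-2^{-\lambda})^{-r}.
\]
This is the required bound for $\sigma$.
If $t^*$ exceeds that bound, then $e(t^*)=0$, and $\sigma$ is the whole sum.
\end{proof}

\begin{lemma}\label{stuck}
Let $\pi$ be a linear map into $U$ with $\pi(S)\subseteq A$, and let $Y$ be a variety that meets $S$ and cannot be cut at cost $t$.
Choose $x\in S\cap Y$ with $y=\pi(x)$ least.
Then $\pi(\Cone_xY)\subseteq\Gamma_t(y)$ and $\dim\pi(Y)\le e_y(t)$.
\end{lemma}
\begin{proof}
Let $X$ be the closure of $\pi(Y)$.
The cone $\Cone_yX$ contains $\pi(\Cone_xY)$ and has dimension $\dim X$, so it suffices to show that it lies in $\Gamma_t(y)$.
Suppose one of its points $c$ does not.
Take $f$ and $\alpha$ as in \eqref{escape}, with $f$ coming from $F$.
The lowest term of $\partial^\alpha F$ at $y$ is $\partial^\alpha f$, so $\partial^\alpha F$ does not vanish on $X$.
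It has order at least $2^{-t}D$ at every $z\succeq y$.
Hence $(\partial^\alpha F)\circ\pi$ cuts $Y$ at cost $t$, a contradiction.
\end{proof}

Once an integer $\tau\ge1$ is fixed, we write
\[
e^-=\sum_{1\le t<\tau}e(t),\qquad e^+=\sum_{t\ge\tau}e(t),\qquad \Phi(Y)=\log\delta(Y)-\tau\dim Y.
\]
\begin{lemma}\label{descent}
If $S$ is a nonempty multiset of points of $A$, all with profile $e$, then there is a variety $X\subseteq U$ of dimension $e(\tau)$ with $\Phi(X)\ge\log|S|-e^--r$.
\end{lemma}
\begin{proof}
Start from $U$.
By Lemmas \ref{cut} and \ref{stuck}, we can descend from dimension $e(t-1)$ to $e(t)$ by cuts of cost $t$.
The total cost for $t=1,\ldots,\tau$ is $\sum t(e(t-1)-e(t))=r+e^--\tau e(\tau)$.
\end{proof}

\section{A General Upper Bound}\label{general}

Let $E$ be the space of affine maps $\C^a\to\C^d$, and write $\hat g$ for the linear part of $g\in E$.
Let $\cG$ be the set of $g\in E$ with $\hat g^T\hat g$ a scalar matrix or, when we count congruent copies, with $\hat g^T\hat g=I$.
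A \emph{family} is a variety $W\subset\cG$ in a finite-dimensional subspace of $E$.
For $q\in\R^a$, evaluation at $q$ is a $K$-linear map, and we write $W(q)$ for the image of $W$.
If $g\in W$ is a real similarity, we put
\[
\Delta(W,g)=\dim\bigl(\Cone_gW+\overline{\Cone_gW}\bigr)-\dim W\ge0.
\]
This vanishes when $W$ is smooth at $g$ and invariant under conjugation.
For a finite set $Q\subset\R^a$, we write $\avg$ for the average over $q\in Q$, and
\[
Q_m=\Bigl\{\sum_{q\in Q}c_qq : c_q\in\{0,1,\ldots,m\}\Bigr\}.
\]

\begin{theorem}\label{transfer}
Let $Q\subset\R^a\smallsetminus\{0\}$ be a finite set that spans $\R^a$ over $\R$, and let $\theta\ge1$.
Suppose that
\begin{equation}\label{criterion}
\dim W\le\theta\bigl(\avg\dim W(q)+\Delta(W,g)\bigr)
\end{equation}
for every family $W$ and every real similarity $g\in W$.
Then for every $\eps>0$ there is an $m$ such that, for every $n$-subset $V$ of $\R^d$, there are $O(n^{\theta+\eps})$ similarities $g\in\cG$ with $g(Q_m)\subseteq V$.
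\end{theorem}

\begin{proof}
Put $k=|Q|+1$, let $\kappa>0$ be small, and let $n$ be large.
Implied constants in this proof depend only on $k$ and $\theta$.
Let $r=\lceil\eta\log n\rceil$, where $\eta>0$ is so small that both $r$ and the error term of Lemma \ref{profile} in dimension $kr$ are at most $\kappa\log n$.
Let $t_0=\lceil5/\eta\rceil$, choose $t_1$ with $\sum_{2t_0\le t\le t_1}1/t\ge1/\kappa$, and take $m\ge k2^{t_1+1}/\kappa$.

\emph{Projecting the points.}
Let $U_R$ be the $K$-span of $V$, enlarged by real vectors if necessary so that its dimension $R$ is at least $r$.
We construct quotients $U_{i-1}=U_i/Kw_i$ by real vectors $w_i$, for $i=R,\ldots,r+1$.
Let $Z_i\subset U_i$ be the common zero set of all polynomials that, for some $D\ge1$, have degree at most $D$ and order at least $2^{-t_0}D$ on the image of $V$.
Then $Z_i$ contains the image of $V$, is invariant under conjugation, and maps into $Z_{i-1}$.

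Put $l=\lfloor r/4\rfloor$.
Since $n2^{-t_0l}<1$, a count of coefficients gives a nonzero polynomial of this kind for any $n$ points of $K^l$.
Pulling it back, we see that no linear map sends $Z_i$ onto a dense subset of $K^l$.
So $\dim Z_i<l$.
Therefore the closure $\Sigma_i$ of
\[
\{c(z_1-z_2)+c'(z_3-z_4) : c,c'\in K,\ z_1,\ldots,z_4\in Z_i\}
\]
is a cone of dimension less than $r$, and we choose a real $w_i\notin\Sigma_i$.
The composite map $\pi\colon U_R\to U_r$ is injective on $Z_R$.
Its kernel meets the cone $\Sigma_R$ only at $0$, so it has finite fibers on $\Sigma_R$.

We identify $V$ with $\pi(V)$ and order it by Lemma \ref{profile}.
Each profile has sum at most $(1+2\kappa)\log n$.

\emph{Choosing base points.}
Let $g\in\cG$ be a similarity with $g(Q_m)\subseteq V$.
Choose $c\in\{0,\ldots,m-1\}^Q$ uniformly, and replace $g$ by $p\mapsto g(p+\sum c_qq)$.
Independently, choose $\tau\in\{2t_0,\ldots,t_1\}$ with probability proportional to $1/\tau$.
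For $q\in Q\cup\{0\}$, let $e_q$ be the profile of $g(q)$.
We claim that some choice satisfies
\begin{equation}\label{budget}
e_0^-+\theta\avg e_q^++k\tau e_0(\tau)\le(\theta+O(\kappa))\log n
\end{equation}
and also
\begin{equation}\label{late}
\bigl|\{j\in\Z : g(jq)\in V,\ g(jq)\succeq g(0)\}\bigr|\ge2^{\tau+1}\quad\text{for all }q\in Q.
\end{equation}
Indeed, the laws of $g(q)$ and $g(0)$ differ by at most $1/m$ in total variation, and the mean of $\tau e_0(\tau)$ is $O(\kappa\log n)$.
So \eqref{budget} holds in expectation.
For each $q$, when all coordinates of $c$ but $c_q$ are fixed, at most $2^{t_1+1}$ values of $c_q$ violate \eqref{late} for that $q$.
So \eqref{late} fails with probability at most $\kappa$.
The left side of \eqref{budget} is nonnegative, and the claim follows.

Make such a choice for each $g$; this replacement is at most $m^k$-to-one.
A profile is a partition of an integer of size $O(\log n)$, so there are $n^{o(1)}$ profiles.
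Losing a factor $n^{o(1)}$, we obtain a set $S$ of similarities that satisfy \eqref{budget} and \eqref{late}, with the same $\tau$ and the same profiles $e_q$.

Identify $g\in S$ with $(g(q))_{q\in Q\cup\{0\}}\in U_R^k$, so that $|S|\le n^k$.
Densities in a quotient of $U_R^k$ will refer to the image of $S$, as a multiset.
The set $S$ injects into $U_r^k$, where we order it by Lemma \ref{profile}.
Losing another factor $n^{o(1)}$, we keep only the elements with one profile $e_*$, and then
\begin{equation}\label{budgetstar}
e_*^-+e_*^+\le\log|S|+O(\kappa\log n).
\end{equation}

\emph{Counting.}
Let $\Phi_{\max}$ be the supremum of $\Phi(Y)$ over the varieties $Y\subseteq U_r^k$ that meet $S$.
Lemma \ref{descent}, and Lemmas \ref{lines}--\ref{endgame} below, give
\begin{align*}
\log|S|&\le\Phi_{\max}+e_*^-+O(r),\\
\log|S|&\le\Phi_{\max}+e_0^-+k\tau e_0(\tau)+O(r),\\
(1+\theta)\Phi_{\max}&\le\theta\avg e_q^++\theta e_*^++O(r).
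\end{align*}
Multiply the first inequality by $\theta$ and add the other two.
By \eqref{budget} and \eqref{budgetstar},
\[
(1+\theta)\log|S|\le\theta\log n+\theta\log|S|+O(\kappa\log n).
\]
Thus $|S|\le n^{\theta+O(\kappa)}$, which proves the theorem when $\kappa$ is small.
\end{proof}

It remains to prove the three technical lemmas, in which we keep the notation of this proof.
The first is where the long progressions are used.

\begin{lemma}\label{lines}
Some variety $Y\subseteq U_r^k$ has $\Phi(Y)\ge\log|S|-e_0^--k\tau e_0(\tau)-O(r)$.
\end{lemma}
\begin{proof}
Use the coordinates $x=g(0)$ and $u_q=g(q)-g(0)$, and put $e=e_0(\tau)$.
Lemma \ref{descent}, applied to the multiset of points $x$, gives a variety $X\subseteq U_r$ of dimension $e$.
Start from $Y=X\times U_r^{k-1}$, and use the weighted density of Remark \ref{weighted} with $\Lambda=2^\tau$.
The logarithm of this density is at least $\Phi(X)-kr\ge\log|S|-e_0^--O(r)$.
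We show that $Y$ can be cut at cost $1$, in the weighted sense, as long as $\dim Y>ke$.
After at most $kr$ cuts we then have the required variety.

Let $y$ be the least $x$-coordinate of a point of $S\cap Y$.
The fiber of $Y$ over $y$ has dimension greater than $(k-1)e$.
So it contains a point $(y,u^0)$ with $u^0_q\notin\Gamma_\tau(y)$ for some $q$.
By \eqref{escape}, there are a leading form $f$ at $y$, of degree $\mu$ and coming from $F$, and a multi-index $\alpha$, with $\partial^\alpha f(u^0_q)\ne0$ and $b=\mu-|\alpha|\ge2^{-\tau}D$.

Let $(x,u)\in S\cap Y$.
By \eqref{late}, $F$ has order at least $\mu$ at $2^{\tau+1}$ points of the line $x+Ku_q$.
A derivative of $F$ of order less than $\mu-2^{-\tau-1}D$ then has more than $D$ zeros on this line, counted with multiplicity, and so vanishes on it.
Hence $F$ has order at least $\mu-b/2$ at every point of the line.

Let $G(x,u)$ be the coefficient of $c^\mu$ in $F(x+cu_q)$.
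It is a linear combination of the polynomials $F(x+cu_q)$ with $c\in K$, so it has order at least $\mu-b/2$ on $S\cap Y$.
Also $G(y,u)=f(u_q)$.
Therefore $\partial_{u_q}^\alpha G$ is nonzero at $(y,u^0)$ and has order at least $b/2$ on $S\cap Y$.
Its degree is at most $D\le\Lambda b$ in $x$ and at most $b$ in $u$, so it cuts $Y$ at cost $1$.
\end{proof}

\begin{lemma}\label{lift}
For every variety $Y\subseteq U_r^k$ that meets $S$, there is a variety $W\subseteq U_R^k$ with $\dim W\le\dim Y$ and $\Phi(W)\ge\Phi(Y)$.
\end{lemma}
\begin{proof}
It suffices to undo one quotient in one factor.
So let $Y\subseteq U_{i-1}\times U'$, where $U'$ is the product of the other factors.
The preimage $\tilde Y\subseteq U_i\times U'$ is a cylinder over $Y$ and has the same density.
Put $Y'=\tilde Y\cap(Z_i\times U')$.

If $\dim Y'<\dim Y$, the polynomials defining $Z_i$ let us cut $\tilde Y$ twice at cost $t_0$.
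We obtain a variety of dimension $\dim Y-1$ and density at least $2^{-2t_0}\delta(Y)$.
This suffices because $2t_0\le\tau$.

Now suppose that $\dim Y'\ge\dim Y$.
The cone $\Sigma_i$ contains the secant directions of $Z_i$, its directions at infinity, and all its tangent cones.
Since $w_i\notin\Sigma_i$, the projection $Y'\to Y$ is injective and finite.
So $Y'$ is irreducible and maps bijectively, hence birationally, onto $Y$.
The center of projection is not in the projective closure of $Y'$, so the degree is preserved.
The kernel meets every tangent cone of $Y'$ only at $0$, so multiplicities are preserved.
Finally, $Y'$ contains every point of $S\cap\tilde Y$.
Thus $\Phi(Y')=\Phi(Y)$.
\end{proof}

\begin{lemma}\label{endgame}
Every variety $W\subseteq U_R^k$ that meets $S$ has
\[
\Phi(W)\le\dim W+\frac{\theta}{1+\theta}\bigl(\avg e_q^++e_*^+\bigr).
\]
\end{lemma}
\begin{proof}
We claim that if $t\ge\tau$ and such a variety cannot be cut at cost $t+1$, then
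\begin{equation}\label{stuckdim}
\dim W\le\frac{\theta}{1+\theta}\bigl(\avg e_q(t)+e_*(t)\bigr).
\end{equation}
Expand the equations of $\cG$, and the affine relations among the points of $Q\cup\{0\}$, in a $K$-basis of $\C$.
This shows that the points of $U_R^k$ that come from $\cG$ are defined by polynomials of degree at most $2$.
These vanish on $S$, and they must vanish on $W$, or one of them would cut $W$ at cost $1$.
So $W$ is a family.
In the same way $W\subseteq Z_R^k$.
Since $\pi$ is injective on $Z_R$, Lemma \ref{stuck} gives $\dim W(q)\le e_q(t)$.

Let $g$ be the least element of $S\cap W$, and let $C=\Cone_gW$.
By Lemma \ref{stuck}, the image of $C$ in $U_r^k$ lies in $\Gamma_{t+1}(g)$.
This cone is invariant under conjugation, because it is defined from a set of real points.
By \eqref{sum}, the image of $C+\overline C$ lies in $\Gamma_t(g)$.
As $C+\overline C\subseteq\Sigma_R^k$, it follows that $\dim W+\Delta(W,g)\le e_*(t)$.
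Substituting into \eqref{criterion} proves \eqref{stuckdim}.

Now cut $W$ repeatedly, each time at the least possible integer cost.
By \eqref{stuckdim} with $t$ large, we can continue until we reach a point, which has density $1$.
Each cut lowers the dimension, so the number of cuts of cost greater than $t+1$ is at most the right side of \eqref{stuckdim}.
Summing over $t\ge\tau$, the total cost is at most $(\tau+1)\dim W+\frac{\theta}{1+\theta}(\avg e_q^++e_*^+)$.
By Lemma \ref{cut}, this bounds $\log\delta(W)$.
\end{proof}

\section{Families of Similarities}\label{families}

We now prepare to verify \eqref{criterion} for the set
\[
Q=\{c+s_j : c\in\{0,\ldots,h-1\},\ 1\le j\le J\}^a .
\]
Each $Q_m$ lies in $B_{m'}^a$ for some $m'$.
The set $Q$ is the disjoint union of the \emph{blocks} $b+\{0,\ldots,h-1\}^a$ with \emph{corners} $b\in\{s_1,\ldots,s_J\}^a$.

\begin{proposition}\label{linear}
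For every $\beta>0$ there are an even $h$ and a $J$, depending only on $a$, $d$, and $\beta$, with the following property.
Let $W$ be a family of dimension $N$, and let $g\in W$ be a real similarity.
Then we can attach to each block finitely many conjugation-invariant spaces $T_\gamma$ of affine maps $K^a\to K^d$, and to each point $q$ of the block subspaces $A_\gamma(q)\subseteq T_\gamma$, so that the following hold.
\begin{enumerate}[(i)]
\item For each block, $\sum_\gamma\dim T_\gamma\le N+\Delta(W,g)$.
\item If $X\in A_\gamma(q)$, then $\hat X^T\hat X$ is scalar and $X(q-b)=0$, where $b$ is the corner of the block.
\item $\avg\bigl(\dim W(q)+\sum_\gamma\dim A_\gamma(q)\bigr)\ge(1-\beta)N$.
\item If $a=d$ and $g$ is the identity, then $\hat X+\hat X^T$ is scalar for $X\in A_\gamma(q)$, and it is zero in the case of congruences.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $N\ge1$.
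Let $\mathbf e_1,\ldots,\mathbf e_a$ be the standard basis of $\R^a$, and let $\varphi(X,X')$ be the traceless part of $\hat X^T\hat X'+\hat X'^T\hat X$.

\emph{A general point.}
Let $T$ be the tangent space of $W$ at a general point $g'$, and let $T_q=\{X\in T:X(q)=0\}$.
Then $\dim T_q=N-\dim W(q)$.
For $1\le i\le a$, let $T_{q,i}$ be the sum of the spaces $T_p$ over the points $p\ne q$ of the block of $q$ that lie on the line $q+\R\mathbf e_i$.
Put $A(q)=T_q\cap T_{q,1}\cap\cdots\cap T_{q,a}$.
Along one such line, the codimensions of $T_q\cap T_{q,i}$ in $T_q$ add up to at most $N$.
Therefore
\begin{equation}\label{large}
\avg\bigl(\dim W(q)+\dim A(q)\bigr)\ge(1-a/h)N.
\end{equation}

Let $H\colon T\times T\to E$ be the second derivative of a formal parametrization of $W$ at $g'$.
If $X\in T_q$ and $X'\in T$, then $H(X,X')(q)\in T(q)$.
Indeed, when we move by $z$ in the direction $X'$, the tangent vector $X$ becomes $X+zH(X,X')+O(z^2)$, while the rank of evaluation at $q$ cannot increase.

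For $p$ as above, $X\in T_p$, and $X'\in T_q$, we thus have $H(X,X')(p)\in T(p)$ and $H(X,X')(q)\in T(q)$.
Since $p-q$ is a nonzero integer multiple of $\mathbf e_i$, the $i$th column of $\hat H(X,X')$ lies in $T(q)+\hat T\mathbf e_i$, a space of dimension at most $2N$.
By linearity, this holds for all $i$ when $X,X'\in A(q)$.
Differentiating the equations of $\cG$ twice shows that $-\varphi(X,X')=\varphi(g',H(X,X'))$.
Hence
\begin{equation}\label{small}
\dim\operatorname{span}\varphi(A(q),A(q))\le2aN .
\end{equation}

\emph{Passing to $g$.}
We claim that some limit $T$ of these tangent spaces, as $g'\to g$, has $\dim(T+\overline T)\le N+\Delta(W,g)$.
Let $C$ be a component of $\Cone_gW$.
Normalize the closure of $\{(z,c):z\ne0,\ g+zc\in W\}$, and take a general point of a divisor lying over $\{0\}\times C$.
There we have formal coordinates $z_0,\ldots,z_N$ such that $z$ is a power of $z_0$ and $c(0,z_1,\ldots,z_N)$ parametrizes $C$ near a smooth point $c_0$.
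The tangent spaces of $W$ at $g+zc$ are spanned by the vectors $\partial c/\partial z_i$ with $i\ge1$, so they tend to the tangent space $T$ of $C$ at $c_0$.
Now $T+\overline T$ is the image of the differential of addition on $C\times\overline C$ at $(c_0,\overline{c_0})$.
Its dimension is therefore at most $\dim(C+\overline C)$, which proves the claim.

Since Grassmannians are complete, we can pass to limits of the spaces $A(q)$ at the same time.
From now on $T$ and $A(q)$ denote these limits.
We still have $A(q)\subseteq T$, the members of $A(q)$ vanish at $q$, and \eqref{large} and \eqref{small} hold.
The members of $T$ satisfy the linearized equations of $\cG$ at $g$.

\emph{Leading coefficients.}
Let $L\subset\R$ be generated over $K\cap\R$ by $s_1,\ldots,s_J$ and the real and imaginary parts of the entries of a basis of $T$.
Extend $s_1,\ldots,s_J$ to a transcendence basis of $L$, of size $l$, and choose a primitive element.
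Its minimal polynomial still has a simple real root when the basis is replaced by a nearby rational point $(\alpha_1,\ldots,\alpha_l)$.
By Hensel's lemma, $L(\sqrt{-1})$ embeds in the fraction field of $K[[z_1,\ldots,z_l]]$, compatibly with conjugation, so that $s_j=\alpha_j+z_j$ for $j\le J$.

Taking the lexicographically least term gives every nonzero vector over this field a \emph{value} $v\in\Z^l$ and a \emph{leading coefficient} with entries in $K$.
If $A$ is a finite-dimensional $K$-space of such vectors, then the leading coefficients of its vectors of value $\gamma$ form, with $0$, a space $A_\gamma$, and $\sum_\gamma\dim A_\gamma=\dim A$.
In particular, the set $v(A)$ of values has at most $\dim A$ elements.

For a block with corner $b$, represent an affine map $X$ by the vector $(X(b),\hat X)$.
If $q$ is in the block and $X(q)=0$, then $X(b)=-\hat X(q-b)$ with $q-b\in\Z^a$, so $v(X)=v(\hat X)$.
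Put $T_\gamma=(T+\overline T)_\gamma$.
Call $\gamma$ \emph{curved} for $q$ if $A(q)_\gamma$ contains some $X$ with $\varphi(X,X)\ne0$.
Put $A_\gamma(q)=0$ if $\gamma$ is curved, and $A_\gamma(q)=A(q)_\gamma$ otherwise.
Then (i), (ii), and (iv) hold.

\emph{Few values are curved.}
Let $\beta'>0$, and let $c>0$ be the constant given for $\beta'$ by Lemma \ref{freiman} below.
Let $G_i(q)$ be the set of curved $\gamma$ for which some member of $A(q)_\gamma$ has a linear part with nonzero $i$th column.
Every curved value lies in some $G_i(q)$.
Fix $i$, and partition $Q$ into sets of the form $\{q_j=p+s_j\mathbf e_i:1\le j\le J\}$.
For $X\in A(q_j)$ we have
\[
z_j\hat X\mathbf e_i=-X(p)-\alpha_j\hat X\mathbf e_i\in T(p)+\hat T\mathbf e_i .
\]
So both $G_i(q_j)$ and $G_i(q_j)+v(z_j)$ lie in $\Omega=v(\hat T)\cup v(T(p)+\hat T\mathbf e_i)$.
This set does not depend on $j$, and $|\Omega|\le3N$.

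Build a $\Q$-subspace $\Pi\subseteq\Q^l$ greedily, starting from $0$.
While some subspace of dimension at most $1/c$ contains at least $cN$ points of $\Omega\smallsetminus\Pi$, add it to $\Pi$.
We end with $\dim_\Q\Pi\le3/c^2$.
By Lemma \ref{freiman}, each of $G_i(q_j)$ and $G_i(q_j)+v(z_j)$ has fewer than $\beta'N$ points outside $\Pi$.
So $|G_i(q_j)|\ge2\beta'N$ implies $v(z_j)\in\Pi$.
The vectors $v(z_j)$ are linearly independent, so this happens for at most $3/c^2$ indices $j$.
Therefore
\[
\avg|G_i(q)|\le\Bigl(2\beta'+\frac3{c^2J}\Bigr)N .
\]
Each space $A(q)_\gamma$ has dimension at most $ad$.
So (iii) follows from \eqref{large} if we take $h$ large, $\beta'$ small, and then $J$ large.
\end{proof}

The lemma that we used depends on two standard results on finite sets $G\subset\Z^l$ \cite[Theorem 2.29 and Lemma 5.13]{TV}.
The first is the Balog--Szemer\'edi--Gowers theorem: if at least $|G|^2/\lambda$ ordered pairs from $G$ have their sums in a set of size at most $\lambda|G|$, then some $G'\subseteq G$ has $|G'|\ge|G|/\lambda'$ and $|G'+G'|\le\lambda'|G'|$, where $\lambda'$ depends only on $\lambda$.
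The second is Freiman's lemma, by which such a set $G'$ has affine dimension less than $2\lambda'$.

\begin{lemma}\label{freiman}
There is a $c>0$, depending only on $a$, $d$, and $\beta'$, with the following property.
If $G$ is a set of at least $\beta'N$ curved values for $q$, then every translate of $G$ has at least $cN$ points in a subspace of $\Q^l$ of dimension at most $1/c$.
\end{lemma}
\begin{proof}
For $\gamma\in G$, choose $X_\gamma\in A(q)_\gamma$ with $\varphi(X_\gamma,X_\gamma)\ne0$.
If some of these maps are pairwise orthogonal for $\varphi$, then their linear parts are linearly independent, so there are at most $ad$ of them.
By Tur\'an's theorem, at least $|G|^2/(ad)$ ordered pairs, equal pairs included, have $\varphi(X_\gamma,X_{\gamma'})\ne0$.
For each such pair, $\gamma+\gamma'$ is the value of an element of $\varphi(A(q),A(q))$.
By \eqref{small}, there are at most $2aN\le(2a/\beta')|G|$ such values.
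Now apply the two results above.
\end{proof}

\section{A General Lower Bound}\label{lower}

The construction of Elekes and Erd\H os \cite{EE} works for any linear space of similarities.

\begin{proposition}\label{construction}
Let $M_1,\ldots,M_\rho$ be real $d\times a$ matrices, every nontrivial real linear combination of which is a similarity.
Then every pattern $P\subset\R^a$ has $S^d_P(n)\ge n^{1+\rho/d-o(1)}$.
\end{proposition}
\begin{proof}
Let $\Xi$ consist of $1$ and the coordinates of the vectors $M_ip$ with $p\in P$.
Let $r_l$ be the rank of the additive group generated by the products of $l$ elements of $\Xi$.
These ranks grow at most polynomially, so $r_{l+1}/r_l$ can be made arbitrarily close to $1$.
Let $A$ consist of the elements of the $l$th group whose coordinates in a fixed basis lie in $\{1,\ldots,N\}$.
The maps $p\mapsto x+\sum y_iM_ip$, with $x\in A^d$ and $y\in A^\rho$, are $N^{(d+\rho)r_l}$ distinct similarities.
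They send $P$ into a set of $O(N^{dr_{l+1}})$ points.
The images of two points of $P$ determine $x$ and $y$, so each copy arises $O(1)$ times.
\end{proof}

For $d=2^{4u+w}d_0$ with $d_0$ odd and $0\le w\le3$, the Hurwitz--Radon number is $\rho(d)=8u+2^w$.
There are real $d\times d$ matrices $M_1,\ldots,M_{\rho(d)}$ with $|\sum p_iM_iy|=|p|\,|y|$ for all $p$ and $y$ \cite{Shapiro}.
Thus
\begin{equation}\label{hurwitz}
S^d_P(n)\ge n^{1+\rho(d)/d-o(1)}\quad\text{for every pattern }P\subset\R^d .
\end{equation}
The maps $p\mapsto\sum p_iM_iy$, for $y\in\R^d$, also form a $d$-dimensional real space of similarities from $\R^{\rho(d)}$ to $\R^d$.
Hence every $P\subset\R^a$ has $S^d_P(n)\ge n^{2-o(1)}$ whenever $a\le\rho(d')$ for some $d'\le d$.
This covers all the cases listed after Theorem \ref{alldim}.

\section{Patterns in Three-Dimensional Space}\label{three}

\begin{proof}[Proof of Theorem \ref{space}]
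Take $a=d=3$, and take $Q$ from Proposition \ref{linear} with $\beta$ small.
We verify \eqref{criterion}.
Composing the members of $W$ with $g^{-1}$, we may assume that $g$ is the identity.

Let $X\in A_\gamma(q)$.
By (iv), $\hat X=\alpha I+M$, where $M$ is the cross product with a vector $\omega\in K^3$.
By (ii), the matrix $M^2=\omega\omega^T-(\omega^T\omega)I$ is scalar.
Since $\omega\omega^T$ has rank at most $1$, this forces $\omega=0$.
Thus $X$ is a multiple of the map $p\mapsto p-(q-b)$.

For four affinely independent points $q$ of a block, these four maps are linearly independent.
So the corresponding spaces $A_\gamma(q)$ have total dimension at most $\dim T_\gamma$.
As $h$ is even, each block splits into $2\times2\times2$ cubes, and each cube splits into two tetrahedra.
Now (i) and (iii) give
\[
(1-\beta)N\le\avg\dim W(q)+\tfrac14\bigl(N+\Delta(W,g)\bigr),
\]
so \eqref{criterion} holds with $\theta=(3/4-\beta)^{-1}$.

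For congruences, (iv) also gives $\alpha=0$.
All the spaces $A_\gamma(q)$ vanish, and \eqref{criterion} holds with $\theta=(1-\beta)^{-1}$.
In both cases Theorem \ref{transfer} finishes the proof, since each $Q_m$ lies in some $B_{m'}^3$.
\end{proof}

\begin{example}\label{quaternion}
Let $P\subset\Z^3$ be three-dimensional, and identify $\R^3$ with the imaginary quaternions.
Consider the similarities $p\mapsto zp\bar z+x$, where $z$ is a quaternion with coordinates in $\{1,\ldots,N\}$ and $x\in\{1,\ldots,N^2\}^3$.
These $N^{10}$ maps are distinct, and they send $P$ into a set of $O(N^6)$ lattice points.
So $S^3_P(n)=\Omega(n^{5/3})$.
Planar patterns have $n^{2-o(1)}$ copies.
Hence the $s_j$ in Theorem \ref{space} cannot be replaced by rational numbers.
\end{example}

\section{Patterns in Any Dimension}\label{any}

In higher dimensions there are large complex linear spaces of matrices $M$ with $M^TM=0$.
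They have no nonzero real members, and the term $\Delta(W,g)$ in \eqref{criterion} is there to account for them.

\begin{proof}[Proof of Theorem \ref{alldim}]
Take $Q$ from Proposition \ref{linear} with $\beta$ small.
Let $q$ and $q'$ be distinct points of a block with corner $b$, and write $A=A_\gamma(q)$ and $A'=A_\gamma(q')$.
We claim that
\[
(A+\overline A)\cap(A'\cap\overline{A'})=0 .
\]
This space is invariant under conjugation, so it is spanned by its real members.
A real member $X$ vanishes at both $q-b$ and $q'-b$, so $\hat X$ has a nontrivial kernel.
The scalar matrix $\hat X^T\hat X$ is therefore zero.
Since $X$ is real, $\hat X=0$, and so $X=0$.

Thus $\dim T_\gamma\ge\dim(A+\overline A)+\dim(A'\cap\overline{A'})$.
Adding the same inequality with $A$ and $A'$ exchanged gives $\dim T_\gamma\ge\dim A+\dim A'$.
Split each block into pairs.
Then (i) and (iii) give
\[
(1-\beta)N\le\avg\dim W(q)+\tfrac12\bigl(N+\Delta(W,g)\bigr).
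\]
So \eqref{criterion} holds with $\theta=(1/2-\beta)^{-1}$, and Theorem \ref{transfer} applies.
\end{proof}

\begin{remark}
Theorems \ref{space} and \ref{alldim} show that the exponent $1+\rho(d)/d$ in \eqref{hurwitz} is optimal for $d=3$, $4$, and $8$, as it trivially is for $d\le2$.
We conjecture that it is optimal for every $d$.
For the remaining $d$, we have proved only that the optimal exponent lies between $1+\rho(d)/d$ and $2$.
\end{remark}

\end{document}
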